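\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Pure}{\mathrm{Pure}}
\newcommand{\Syn}{\mathrm{Syn}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
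\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Cycles between $K$-equivalent varieties]{Algebraic cycles and the at-the-characteristic cohomology of $K$-equivalent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Annala, Satriano, and Sundbo deduced from weak resolution of singularities that $\widehat K$-equivalent varieties in characteristic $p$ have equal Hodge numbers and related invariants. Under the same hypothesis, we show that all these equalities are induced by one algebraic cycle with integer coefficients. The cycle is the graph of the birational map plus degenerate components. It identifies the prismatic $F$-gauges of the two varieties, and also the higher direct images of their sheaves of differential forms on a common base. In the appendix we prove, with no hypothesis and over any field, that simple $K$-equivalences preserve Chow motives with semilocal integer coefficients.
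\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An equality in the Grothendieck ring of varieties does not come with a map between the varieties involved. For this reason, the conclusions drawn from motivic integration are usually numerical. Let $k$ be a perfect field of characteristic $p>0$, and consider the following weak form of resolution of singularities.
\begin{itemize}
\item[(R)] Every integral quasi-projective $k$-scheme receives a projective birational morphism from a smooth variety.
\end{itemize}
Assuming (R), Annala, Satriano, and Sundbo \cite{ASS} show that the class of a smooth projective variety in the completed Grothendieck ring $\widehat\Mc_k$ determines its Hodge numbers, its de Rham Betti numbers, and the abstract $W(k)$-modules $H^i_{\mathrm{crys}}$. It follows that $\widehat K$-equivalent varieties share these invariants.

Perry and Schreieder have since sketched a proof of resolution when $p$ is large relative to the dimension, and they report the release of an anonymous Lean proof in every characteristic \cite{PS}. We use neither, and keep (R) as a hypothesis. Our aim is to strengthen the \emph{conclusions} of \cite{ASS}. We replace equalities of invariants by isomorphisms induced by a cycle, and we replace $\operatorname{Spec}k$ by a base $S$.

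\begin{introtheorem}[Section~\ref{sect:cycles}]\label{thm:A}
Assume \emph{(R)}. Let $S$ be a projective $k$-scheme, and let $g\colon Y\to S$ and $g'\colon Y'\to S$ be morphisms from smooth projective $n$-folds with $[Y]=[Y']$ in $\widehat\Mc_S$. Let $\Sigma$ be a finite set of primes different from $p$. Then there is a single cycle $\gamma\in\CH_n(Y\times_SY')$, with integer coefficients, that induces isomorphisms
\begin{enumerate}
\item of the coherent sheaves $R^qg_*\Omega^j_Y$ and $R^qg'_*\Omega^j_{Y'}$, and of the groups $H^q(Y,\Omega^j_Y)$ and $H^q(Y',\Omega^j_{Y'})$, for all $q,j$;
\item of the prismatic $F$-gauges of $Y$ and $Y'$;
\item of the Galois modules $H^*(Y_{\bar k},\Zb_\ell)$ and $H^*(Y'_{\bar k},\Zb_\ell)$, for $\ell\in\Sigma$.
\end{enumerate}
\end{introtheorem}

By (2), the cycle identifies crystalline cohomology together with its Frobenius, torsion included. It also identifies the Hodge--de Rham and conjugate spectral sequences, and syntomic cohomology. This is strictly more information than \cite{ASS} provides. For example, the invariants listed above are the same for all K3 surfaces, whereas the $F$-gauge records the height and the Artin invariant.

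Our main application is the following.

\begin{introtheorem}[Section~\ref{sect:Keq}]\label{thm:B}
Assume \emph{(R)}. Let $\phi\colon Y\dashrightarrow Y'$ be a $\widehat K$-equivalence of smooth projective varieties, and let $\Gamma$ be the closure of its graph.
\begin{enumerate}
\item The conclusion of Theorem~\ref{thm:A} holds for every projective $S$ over which $\phi$ is defined, with
\[
\gamma=\Gamma+\sum m_iT_i,\qquad m_i\in\Zb,
\]
where no $T_i$ dominates both $Y$ and $Y'$.
\item If $\phi$ is equivariant for a finite group $G$, then $H^q(Y,\Omega^j_Y)$ and $H^q(Y',\Omega^j_{Y'})$ are isomorphic $k[G]$-modules for all $q,j$.
\end{enumerate}
\end{introtheorem}

In (2), the order of $G$ may be divisible by $p$, and no equivariant resolution is assumed. There is also a local statement: the sheaves $R^qg_*\Omega^j_Y$ of a projective crepant resolution are, Zariski locally, independent of the resolution (Corollary~\ref{cor:crepant}).

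Over $\mathbb C$, the integral cohomology groups were shown to agree by McLean for birational Calabi--Yau manifolds \cite{McL}, and by Satriano--Sundbo for all $K$-equivalences \cite{SS}. The existence of a correspondence of the shape in Theorem~\ref{thm:B}(1) was conjectured, for rational cohomology, by Wang \cite{Wang}. The passage from the Grothendieck ring to the direct-sum Grothendieck group of motives is due to Gillet--Soul\'e \cite{GS} and Bondarko \cite{Bon}. We use it as in \cite{ASS}, but over a base. The additional ingredient is Lemma~\ref{lem:key}, a statement of Noether--Deuring type that turns equalities of dimensions into an integral cycle.

The strongest statement one could hope for is the motivic form of Wang's conjecture, that $K$-equivalent varieties have isomorphic rational Chow motives. \emph{We do not prove this in general.} In Appendix~\ref{app} we prove a sharper statement for \emph{simple} $K$-equivalences. These are the $K$-equivalences resolved on each side by one blowup of a smooth connected centre.

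\begin{introtheorem}[Appendix~\ref{app}]\label{thm:C}
Let $Y\dashrightarrow Y'$ be a simple $K$-equivalence of smooth projective varieties over an arbitrary field, with centres $Z$ and $Z'$.
\begin{enumerate}
\item Let $\Lambda$ be the semilocalization of $\Zb$ at a finite set of primes. The graph, plus a suitable integral cycle on $Z\times Z'$, is an isomorphism of Chow motives $\Mbf(Y)_\Lambda\cong\Mbf(Y')_\Lambda$.
\item For some $m\geq1$, the integral Chow motives $\Mbf(Y)^{\oplus m}$ and $\Mbf(Y')^{\oplus m}$ are isomorphic.
\end{enumerate}
\end{introtheorem}

Over $\mathbb C$ and with rational coefficients, (1) was recently proved by Rampazzo--Zhang \cite[Theorem~C]{RZ}. They use the description of the exceptional divisor as a family of roofs, which is a characteristic zero result. Our proof needs no structure theorem, and it allows $\Lambda=\Zb_{(p)}$.

\section{Background on motives and their realizations}

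Until the appendix, $k$ is a perfect field of characteristic $p>0$ and $S$ is a quasi-projective $k$-scheme. Varieties are integral, and dimensions are taken over $k$. We call $g\colon X\to S$ \emph{admissible} if $X$ is a variety that is smooth over $k$ and $g$ is projective.

\subsection{Chow motives over a base}

\begin{rec}[Relative Chow motives \cite{CH}]
The idempotent complete additive category $\Pure(S)$ is generated by objects $\Mbf(X/S)\{a\}$, with $X$ admissible and $a\in\Zb$. The morphisms are
\[
\Hom\big(\Mbf(X/S)\{a\},\Mbf(X'/S)\{b\}\big)=\CH_{\dim X+a-b}(X\times_SX').
\]
They are composed by the usual formula for correspondences, using refined intersections on the smooth variety $X\times X'\times X''$. Unlike in \cite{ASS}, $X$ need not be smooth over $S$. For $S=\operatorname{Spec}k$ we write $\Mbf(X)$.
\end{rec}

\begin{rec}[Weight structures {\cite[Theorems~4.3.2 and~5.3.1]{Bon}}]\label{rec:weights}
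Let $\mathcal T$ be an idempotent complete triangulated category that is generated, as a thick subcategory, by an additive subcategory $\mathcal P$. Suppose that $\Hom(P,P'[i])=0$ for all $P,P'\in\mathcal P$ and $i>0$. Then the idempotent completion $\overline{\mathcal P}$ is the heart of a bounded weight structure, and $K_0^\oplus(\overline{\mathcal P})\to K_0(\mathcal T)$ is an isomorphism.
\end{rec}

\subsection{Realizations}

\begin{defn}
A \emph{bounded realization} is an additive functor $\Phi$ from $\Pure(S)$ to finite-dimensional vector spaces over some field, for which there is an integer $N$ such that
\[
\Phi(\Mbf(X/S)\{a\})=0\quad\text{whenever}\quad \dim X+a\leq -N.
\]
\end{defn}

We ask for no compatibility with products. Hence scalar extensions and subquotient functors of bounded realizations are again bounded realizations.

\begin{ex}\label{ex:real}
By Chatzistamatiou--R\"ulling \cite[\S\S3.1--3.2]{CR}, classes in $\CH_*(X\times_SX')$ act $\Oc_S$-linearly on the sheaves $R^qg_*\Omega^j_X$, compatibly with composition. Write $\delta=\dim X+a$. For $u,v\in\Zb$ we obtain an additive functor
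\[
\Hc_{u,v}\colon\Pure(S)\to\mathrm{Coh}(S),\qquad
\Mbf(X/S)\{a\}\mapsto R^{\delta-v}g_*\Omega^{\delta-u}_X,
\]
which vanishes if $\delta<u$. Thus $\Hc_{u,v}\otimes\kappa(s)$ is a bounded realization for every $s\in S$. If $S$ is projective, then so are the functors that send $\Mbf(X/S)\{a\}$ to
\[
H^0\big(S,R^{\delta-v}g_*\Omega^{\delta-u}_X\otimes\Oc_S(t)\big),\qquad
H^{\delta-v}(X,\Omega^{\delta-u}_X),
\]
and, for $\ell\neq p$, to $H^{2\delta-v}(X_{\bar k},\Zb_\ell(\delta))\otimes\Fb_\ell$.
\end{ex}

\begin{rec}[$F$-gauges]\label{rec:gauge}
A smooth projective variety $X$ has an $F$-gauge $\Hc_\Syn(X)$, which is a perfect complex on the stack $k^\Syn$ \cite[Chapters~3--4]{Bh}. We use the following facts.
\begin{enumerate}
\item The fibre of $\Hc_\Syn(X)$ at the Hodge point is the Hodge cohomology of $X$, compatibly with pullbacks and products.
\item The K\"unneth formula and Poincar\'e duality \cite{Bh,Tang} identify the group $\Hom(\Hc_\Syn(Y),\Hc_\Syn(Y'))$ with $H^{2n}_{\mathrm{syn}}(Y\times Y',\Zb_p(n))$, where $n=\dim Y$.
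\item The last group is $H^n(Y\times Y',W\Omega^n_{\log})$. It receives a cycle class map that lifts the Hodge cycle class map, up to sign \cite{Gros}.
\end{enumerate}
\end{rec}

\begin{lem}\label{lem:gauge}
Let $Y,Y'$ be smooth projective $n$-folds. If $\gamma\in\CH_n(Y\times Y')$ induces an isomorphism on Hodge cohomology, then it induces an isomorphism of $F$-gauges.
\end{lem}
\begin{proof}
By Recollection~\ref{rec:gauge}, $\gamma$ defines a morphism of $F$-gauges. Its fibre at the Hodge point is the action of $\gamma$ on Hodge cohomology, up to a unit that accounts for the normalization of the trace. The stack $k^\Syn$ is covered by $[\operatorname{Spf}(W(k)[u,t]/(ut-p))/\mathbb G_m]$, where $u$ and $t$ have opposite nonzero weights and the Hodge point is $u=t=0$. Every nonempty invariant closed subset contains this point. The support of the cone is closed, invariant, and misses the point, so it is empty.
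\end{proof}

\section{Resolvable motives over a base and their Grothendieck group}

Let $\Mc_S=K_0(\mathrm{Var}_S)[\Lb^{-1}]$. Let $\mathcal F_m\subset\Mc_S$ be the subgroup generated by the classes $[T]\Lb^a$ with $\dim T+a\leq-m$, and let $\widehat\Mc_S$ be the completion. It is enough to use quasi-projective schemes $T$ throughout.

Let $\DM(S)$ be the homotopy category of $\mathrm H\Zb$-modules in $\mathrm{SH}(S)$, and write $\{a\}=(a)[2a]$. For $h\colon T\to S$, let $\omega_T$ be the $!$-pullback of $\mathrm H\Zb$ along $T\to\operatorname{Spec}k$, and put $\Mbf^c(T/S)=h_*\omega_T$. Localization gives a distinguished triangle
\begin{equation}\label{eq:loc}
\Mbf^c(T_0/S)\to\Mbf^c(T/S)\to\Mbf^c((T\setminus T_0)/S)
\end{equation}
for each closed $T_0\subset T$. Homotopy invariance gives $\Mbf^c(\Ab^1_T/S)=\Mbf^c(T/S)\{1\}$.

\begin{defn}
The category $\DM^{\mathrm{res}}(S)$ of \emph{resolvable motives} is the thick subcategory generated by the objects $\Mbf^c(X/S)\{a\}$ with $X$ admissible.
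\end{defn}

\begin{lem}\label{lem:K0}
There is an isomorphism $K_0^\oplus(\Pure(S))\cong K_0(\DM^{\mathrm{res}}(S))$ that sends $[\Mbf(X/S)\{a\}]$ to $[\Mbf^c(X/S)\{a\}]$.
\end{lem}
\begin{proof}
Let $X,X'$ be admissible. Put $W=X\times_SX'$ and $m=\dim X+a-b$. Since $X$ is smooth over $k$ and proper over $S$, adjunction and base change give
\[
\Hom\big(\Mbf^c(X/S)\{a\},\Mbf^c(X'/S)\{b\}[i]\big)=\Hom(\mathrm H\Zb_W\{m\},\omega_W[i]).
\]
The right side is motivic cohomology of the smooth scheme $X\times X'$ with supports in $W$. By Voevodsky's comparison theorem \cite{Voe} and Bloch's localization theorem \cite{Bl}, it is the higher Chow group $\CH_m(W,-i)$. Both theorems hold integrally in every characteristic. The group therefore vanishes for $i>0$, and equals $\CH_m(W)$ for $i=0$.

By base change and the projection formula, composition is given by $p_{13*}(p_{12}^*\alpha\cdot p_{23}^*\beta)$ in motivic cohomology with supports. This is the composition in $\Pure(S)$; compare \cite{CH,Jin}. Now apply Recollection~\ref{rec:weights}.
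\end{proof}

\begin{lem}\label{lem:devissage}
Assume \emph{(R)}, and let $T$ be a quasi-projective $S$-scheme of dimension at most $d$. Then $\Mbf^c(T/S)$ is resolvable, and $[T]\in K_0(\mathrm{Var}_S)$ is an integral combination of classes of admissible varieties of dimension at most $d$.
\end{lem}
\begin{proof}
We use induction on $d$. By \eqref{eq:loc} and the scissor relations, both claims are unaffected by adding or removing a closed subset of dimension less than $d$. We may therefore assume that $T$ is integral, and replace it by a birational model over $S$. Take its closure in a projective space over $S$, and apply (R).
\end{proof}

\begin{prop}\label{prop:ranks}
Assume \emph{(R)}. If admissible varieties $Y,Y'$ have the same class in $\widehat\Mc_S$, then
\[
\dim\Phi(\Mbf(Y/S))=\dim\Phi(\Mbf(Y'/S))
\]
for every bounded realization $\Phi$.
\end{prop}
\begin{proof}
By \eqref{eq:loc} and the two lemmas, $[T]\Lb^a\mapsto[\Mbf^c(T/S)\{a\}]$ defines a homomorphism $\Mc_S\to K_0^\oplus(\Pure(S))$. Compose it with $\dim\Phi$. By Lemma~\ref{lem:devissage}, $\mathcal F_m$ is generated by the classes $[X]\Lb^a$ with $X$ admissible and $\dim X+a\leq-m$. Hence the composite kills $\mathcal F_m$ for large $m$. By assumption, $[Y]-[Y']$ lies in every $\mathcal F_m$.
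\end{proof}

\section{From equal dimensions to algebraic cycles}\label{sect:cycles}

Applying Proposition~\ref{prop:ranks} to Hodge cohomology gives the equality of Hodge numbers. We will instead apply it to all subquotients of that functor. There is a difficulty at the characteristic. The ring of integral correspondences acting on Hodge cohomology is a subring of a matrix algebra over $k$, and we do not know it to be finite or semilocal. So we cannot appeal to the Krull--Schmidt theorem. The next lemma requires no finiteness of this ring.

\begin{lem}\label{lem:key}
Let $M,M'$ be objects of an additive category $\Cc$. Let $\Phi_1,\dots,\Phi_s$ be additive functors from $\Cc$ to finite-dimensional vector spaces over algebraically closed fields, which may differ. Suppose that $\dim\Psi(M)=\dim\Psi(M')$ for every subquotient functor $\Psi$ of every $\Phi_i$.

Let $I$ be a two-sided ideal of $R=\End(M\oplus M')$, and let $\gamma_0\colon M\to M'$ be invertible modulo $I$. Then there is a morphism $\gamma\colon M\to M'$ with $\gamma\equiv\gamma_0\pmod I$ such that every $\Phi_i(\gamma)$ is bijective.
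\end{lem}

The choice $I=R$ and $\gamma_0=0$ is always allowed.

\begin{proof}
Put $N=M\oplus M'$, and let $e,e'\in R$ be the two projectors.

\emph{Step 1: reduction to simple modules.} Let $\Phi$ be one of the functors, with field $F$. An $R$-stable subspace $W\subset\Phi(N)$ generates the subfunctor
\[
P\mapsto\sum_{\alpha\colon N\to P}\Phi(\alpha)W,
\]
whose value on $N$ is $W$. Thus every composition factor $V$ of the $R\otimes F$-module $\Phi(N)$ is the value on $N$ of a subquotient functor. By hypothesis,
\begin{equation}\label{eq:rank}
\dim eV=\dim e'V.
\end{equation}
It suffices to find $\gamma\in\gamma_0+e'Ie$ that maps $eV$ bijectively to $e'V$ for each of the finitely many factors $V$ of all the $\Phi_i(N)$. We then say that $\gamma$ is \emph{good} for $V$.

By Burnside's theorem, the image of $R$ spans $\End_F(V)$. This algebra is simple, so every ideal of $R$ that does not annihilate $V$ also spans it. In particular, the annihilator of $V$ in $R$ is a prime ideal.

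\emph{Step 2: one prime at a time.} List the distinct annihilators as $\mathfrak p_1,\dots,\mathfrak p_t$, in such a way that $\mathfrak p_i\not\subset\mathfrak p_j$ for $i<j$. Suppose that $\gamma\in\gamma_0+e'Ie$ is good for the factors with annihilators $\mathfrak p_1,\dots,\mathfrak p_{j-1}$. Let $\mathcal V$ be the set of factors with annihilator $\mathfrak p_j$.

If $I\subset\mathfrak p_j$, then $\gamma$ is already good for all $V\in\mathcal V$, because it is invertible modulo $I$. Otherwise $J=I\mathfrak p_1\cdots\mathfrak p_{j-1}$ has nonzero image $\bar J$ in $\bar R=R/\mathfrak p_j$. Adding an element of $e'Je$ to $\gamma$ changes neither its class modulo $I$ nor its action on the earlier factors. So it is enough to find an element of $\gamma+e'\bar Je$ that is good for all $V\in\mathcal V$.

The prime ring $\bar R$ embeds in a matrix algebra over a field, so it satisfies a polynomial identity. By Posner's theorem \cite[Theorem~1.7.9]{Row}, its centre $C$ is a domain, and $\bar R\otimes_C\operatorname{Frac}(C)$ is a finite-dimensional central simple algebra. On each $V\in\mathcal V$, the ring $C$ acts by scalars, through an embedding $\sigma_V$ into the field of $V$.

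\emph{Step 3: the case where $C$ is finite.} Then $C$ is a finite field, $\bar R$ is a matrix algebra over $C$, and $\bar J=\bar R$. Each $V\in\mathcal V$ is a scalar extension of the standard module. By \eqref{eq:rank}, the matrices $e$ and $e'$ have equal rank. Any element of $e'\bar Re$ of that rank is good for all $V\in\mathcal V$.

\emph{Step 4: the case where $C$ is infinite.} Choose $x_1,\dots,x_m\in e'\bar Je$ that span $\Hom(eV,e'V)$ for every $V\in\mathcal V$. Fix bases of $eV$ and $e'V$. By \eqref{eq:rank}, the determinant
\[
P_V(z_1,\dots,z_m)=\det\Big(\gamma+\sum z_ix_i\colon eV\to e'V\Big)
\]
is defined, and it is a nonzero polynomial. Choose a finite subset $C_0\subset C$ with more than $\sum_V\deg P_V$ elements. By the Schwartz--Zippel lemma, at most $\deg(P_V)\,|C_0|^{m-1}$ points $c\in C_0^m$ satisfy $P_V(\sigma_V(c))=0$. Some $c$ therefore satisfies none of these equations, and $\gamma+\sum c_ix_i$ is the required element.
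\end{proof}

\begin{thm}\label{thm:main}
Assume \emph{(R)}. Let $Y,Y'$ be admissible $n$-folds with the same class in $\widehat\Mc_S$. For any finite collection of bounded realizations $\Phi_i$, there is a cycle $\gamma\in\CH_n(Y\times_SY')$ such that every $\Phi_i(\gamma)$ is bijective.

If $\gamma_0$ is invertible modulo an ideal $I$ of $\End(\Mbf(Y/S)\oplus\Mbf(Y'/S))$, then one can choose $\gamma\equiv\gamma_0\pmod I$.
\end{thm}
\begin{proof}
Extend scalars to algebraic closures. Proposition~\ref{prop:ranks} applies to all subquotients of the resulting functors, so the hypothesis of Lemma~\ref{lem:key} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $t$ such that the sheaves $R^qg_*\Omega^j_Y$ and $R^qg'_*\Omega^j_{Y'}$ all become globally generated after twisting by $\Oc_S(t)$. Apply Theorem~\ref{thm:main} to the last three families of Example~\ref{ex:real}, with this $t$, with $\ell\in\Sigma$, and with $0\leq u,v\leq2n$. We obtain a cycle $\gamma$. Exchanging $Y$ and $Y'$, we also obtain a cycle $\gamma'$ in the opposite direction.

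The cycle $\gamma$ is bijective on Hodge cohomology, so (2) follows from Lemma~\ref{lem:gauge}. By global generation, $\gamma$ and $\gamma'$ are surjective on the sheaves in (1). A surjective endomorphism of a coherent sheaf is bijective. Hence $\gamma'\gamma$ is bijective on these sheaves, and so is $\gamma$. The same argument proves (3), where surjectivity comes from Nakayama's lemma.
\end{proof}

\begin{cor}\label{cor:local}
In the situation of Theorem~\ref{thm:main}, let $s_1,\dots,s_m$ be points of the quasi-projective scheme $S$. Then some $\gamma\in\CH_n(Y\times_SY')$ induces isomorphisms $R^qg_*\Omega^j_Y\cong R^qg'_*\Omega^j_{Y'}$, for all $q,j$, over an open subset containing these points.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} in both directions to the functors $\Hc_{u,v}\otimes\kappa(s_i)$. By Nakayama's lemma, both cycles are surjective on the sheaves near the $s_i$. We conclude as above.
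\end{proof}

\section{$\widehat K$-equivalent varieties are related by a cycle}\label{sect:Keq}

\begin{defn}
A birational map $Y\dashrightarrow Y'$ over $S$ between admissible varieties is a \emph{$K$-equivalence} if it is resolved by projective birational morphisms $Y\leftarrow X\to Y'$ with $X$ smooth and $K_{X/Y}=K_{X/Y'}$.
\end{defn}

The condition says that every divisorial valuation has the same discrepancy over $Y$ and $Y'$, so it does not depend on $X$. Under (R), a smooth $X$ is obtained by resolving the graph. The Nash blowup of a smooth variety is the variety itself. Thus, under (R), $K$-equivalence of smooth projective varieties is the same as $\widehat K$-equivalence, the notion of de Fernex--Mere used in \cite[\S4]{ASS}.

\begin{rec}[Change of variables {\cite[Chapter~5]{CNS}, \cite[\S6]{EM}}]\label{rec:jets}
Let $f\colon X\to Y$ be a proper birational morphism of smooth varieties, and let $f_m\colon J_m(X)\to J_m(Y)$ be the map on $m$-jets. Let $J_m(X)_e$ be the locus of jets of order exactly $e$ along $K_{X/Y}$.
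\begin{enumerate}
\item The map $f_m$ is surjective.
\item If $m\geq2e$, then $J_m(X)_e$ is a union of fibres of $f_m$, and it is a piecewise trivial $\Ab^e$-fibration over its image.
\item For $m\geq r$, the jets of order greater than $r$ have a codimension $c(r)$ that is independent of $m$, and $c(r)\to\infty$.
\end{enumerate}
No inseparable extension intervenes in (2). Indeed, a jet of $Y$ over a field $L$ extends to an $L[[t]]$-point that meets the locus where $f$ is an isomorphism, and this lifts to $X$. The reduced fibre through the lifted jet is then cut out by linear equations over $L$.
\end{rec}

\begin{prop}\label{prop:Keq}
If $Y$ and $Y'$ are $K$-equivalent over $S$, then $[Y]=[Y']$ in $\widehat\Mc_S$.
\end{prop}
\begin{proof}
This is Kontsevich's argument, carried out over $S$. We have $[J_m(Y)]=[Y]\Lb^{mn}$, where $n=\dim Y$. All maps in Recollection~\ref{rec:jets} are maps over $Y$, and hence over $S$. Therefore
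\[
[Y]\equiv\sum_{e\leq r}[J_{2r}(X)_e]\,\Lb^{-2rn-e}\pmod{\mathcal F_{c(r)}}.
\]
The right side depends only on $X\to S$ and on the divisor $K_{X/Y}=K_{X/Y'}$. So the same congruence holds for $Y'$.
\end{proof}

Together with Corollary~\ref{cor:local}, this gives the local result.

\begin{cor}\label{cor:crepant}
Assume \emph{(R)}. If $g\colon Y\to S$ and $g'\colon Y'\to S$ are projective crepant resolutions of a normal $\mathbb Q$-Gorenstein quasi-projective variety, then $R^qg_*\Omega^j_Y$ and $R^qg'_*\Omega^j_{Y'}$ are Zariski locally isomorphic for all $q,j$.\qed
\end{cor}

To control the shape of $\gamma$, put $T=Y\sqcup Y'$. Call an $n$-dimensional subvariety of $T\times_ST$ \emph{degenerate} if at least one of its two projections has dimension less than $n$. The following fact is well known when $S$ is a point.

\begin{lem}\label{lem:degenerate}
The subgroup $D\subset\CH_n(T\times_ST)$ generated by degenerate subvarieties is a two-sided ideal.
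\end{lem}
\begin{proof}
As $D$ is stable under transposition, it suffices to show that $\alpha\circ[W]\in D$ for every $\alpha$ and every degenerate $W$. Let $\eta$ be a generic point of the source. By the localization sequence, it is enough to represent the restriction of $\alpha\circ[W]$ to $\eta\times_ST$ by points that lie over non-generic points of the target.

If $W$ has no point over $\eta$, the restriction is zero. Otherwise the generic point $w$ of $W$ is finite over $\eta$, and its second projection is a non-generic point $t\in T$. The restriction is then obtained from $\alpha_t\in\CH_0(t\times_ST)$ by extending scalars to $\kappa(w)$ and pushing forward to $\kappa(\eta)$. Closed points of $t\times_ST$ have transcendence degree less than $n$ over $k$, so they lie over non-generic points of the target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Since $\phi$ is birational, the classes $\Gamma^t\circ\Gamma-\mathrm{id}$ and $\Gamma\circ\Gamma^t-\mathrm{id}$ vanish over the generic point of the source. Hence $\Gamma$ is invertible modulo $D$. By Proposition~\ref{prop:Keq}, we may run the proof of Theorem~\ref{thm:A}, taking $I=D$ and $\gamma_0=\Gamma$ in Theorem~\ref{thm:main}.

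(2) By the Godeaux--Serre construction \cite{Serre}, there is a geometrically connected smooth projective variety $P$ with a free $G$-action. If $k$ is finite, one uses Poonen's Bertini theorem in this construction. Put
\[
S=P/G,\qquad \mathcal Y=(Y\times P)/G,\qquad \mathcal Y'=(Y'\times P)/G.
\]
Choose a smooth common resolution of $\mathcal Y$ and $\mathcal Y'$. Its two relative canonical divisors agree, since they do after the \'etale base change $P\to S$. Thus (1) applies to $g\colon\mathcal Y\to S$ and $g'\colon\mathcal Y'\to S$.

For a finite-dimensional $k[G]$-module $V$, let $\widetilde V$ be the vector bundle on $S$ obtained by descent from $V\otimes\Oc_P$. The K\"unneth decomposition on $Y\times P$ is equivariant, so
\[
R^qg_*\Omega^j_{\mathcal Y}\cong\bigoplus_{i=0}^j\widetilde V_{j-i}\otimes\Omega^i_S,
\qquad\text{where }V_j=H^q(Y,\Omega^j_Y).
\]
The same holds for $\mathcal Y'$, with $V'_j=H^q(Y',\Omega^j_{Y'})$. Coherent sheaves on $S$ satisfy the Krull--Schmidt theorem \cite{At}. By (1) and induction on $j$, we can cancel the summands with $i>0$, and we obtain $\widetilde V_j\cong\widetilde V'_j$. Pulling back to $P$ and taking global sections gives an isomorphism of $k[G]$-modules $V_j\cong V'_j$.
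\end{proof}

\appendix

\section{Chow motives of simple $K$-equivalences}\label{app}

Here $k$ is any field, and (R) is not assumed. The only earlier result we use is Lemma~\ref{lem:key}.

Let $f\colon X\to Y$ and $f'\colon X\to Y'$ be the blowups of $Z$ and $Z'$. We may assume that the centres have codimension at least two. The equality $K_{X/Y}=K_{X/Y'}$ shows that the blowups have the same exceptional divisor $i\colon E\hookrightarrow X$, and that the centres have the same codimension $r+1$. Thus $E$ has two $\mathbb P^r$-bundle structures
\[
\pi\colon E\to Z,\qquad\pi'\colon E\to Z',
\]
and $\xi=c_1(\Oc_X(-E)|_E)$ is a relative hyperplane class for both.

We write correspondences as operators on Chow groups. The identities below remain valid after taking the product with any smooth projective variety. By Manin's identity principle, they are therefore identities of correspondences.

Let $A=\CH^*(E)$ act by multiplication, and put $\partial=\pi^*\pi_*$ and $\partial'=\pi'^*\pi'_*$. Let $\Bc$ be the graded ring of self-correspondences of $E$ generated by $A$, $\partial$, and $\partial'$. Although $A$ may be very large, $\Bc$ satisfies the following finiteness statement. Its proof imitates the Leibniz rule for divided differences in the nil-Hecke ring \cite{KK}. Words in $\partial$ and $\partial'$ correspond to chains of fibres, which also appear in \cite[Lemma~2.2]{RZ}.

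\begin{prop}\label{prop:hecke}
The ring $\Bc$ has a nilpotent homogeneous ideal $J$ such that $\Bc/J$ is a finitely generated abelian group.
\end{prop}
\begin{proof}
The classes $1,\xi,\dots,\xi^r$ form a basis of $A$ over $\CH^*(Z)$. The matrix $(\pi_*\xi^{a+b})_{0\leq a,b\leq r}$ has entries $0$ for $a+b<r$ and $1$ for $a+b=r$, so it is invertible. Hence there is a dual basis $\eta_0,\dots,\eta_r$, with $\pi_*(\eta_a\xi^b)=\delta_{ab}$ and $\eta_r=1$. The projective bundle formula gives $\mathrm{id}=\sum_b\eta_b\,\partial\,\xi^b$, that is,
\begin{equation}\label{eq:leibniz}
\partial\,\xi^r=\mathrm{id}-\sum_{b<r}\eta_b\,\partial\,\xi^b.
\end{equation}
The same holds for $\partial'$, with its own dual basis.

Call the $2r$ operators $\partial\xi^b$ and $\partial'\xi^b$, for $0\leq b<r$, \emph{letters}. They include $\partial$ and $\partial'$. For $y=\sum_{b=0}^r\pi^*(y_b)\xi^b\in A$, the projection formula gives the operator identity
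\[
\partial\,y=\sum_{b=0}^r\pi^*(y_b)\,\partial\,\xi^b.
\]
Together with \eqref{eq:leibniz} and the analogous formulas for $\partial'$, this shows that every letter $\lambda$ satisfies $\lambda A\subset A+\sum_\mu A\mu$, where $\mu$ runs over the letters. Consequently, $\Bc$ is generated as a left $A$-module by the words in the letters, including the empty word.

Each letter lowers codimension by at least one. A correspondence that lowers codimension by more than $\dim E$ is a cycle of negative codimension on $E\times E$, so it is zero. Hence only finitely many words are nonzero, and $\Bc$ is a finitely generated left $A$-module.

Let $A^+=\CH^{>0}(E)$. This ideal is nilpotent, and $A/A^+=\Zb$. So the graded right $\Bc$-module $Q=\Bc/A^+\Bc$ is a finitely generated abelian group. Let $J$ be its annihilator. Then $\Bc/J$ embeds additively in $\End_\Zb(Q)$, so it is finitely generated. Finally, $\Bc J\subset A^+\Bc$, so by induction $\Bc J^m\subset(A^+)^m\Bc$. This is zero for $m>\dim E$.
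\end{proof}

Consider the additive subcategory of Chow motives whose objects are finite sums of twists of $\Mbf(X)$ and $\Mbf(E)$, and whose morphisms are matrices with entries in
\[
\Zb\cdot\mathrm{id}_X+i_*\Bc i^*,\qquad i_*\Bc,\qquad\Bc i^*,\qquad\Bc.
\]
These morphisms are closed under composition, because $i^*i_*=-\xi\in\Bc$. Let $\Cc$ be the idempotent completion. Omitting $\Zb\cdot\mathrm{id}_X$ and replacing $\Bc$ by $J$ defines a nilpotent ideal $\mathcal J$ of $\Cc$. By Proposition~\ref{prop:hecke}, all morphism groups of $\Cc/\mathcal J$ are finitely generated.

\begin{lem}\label{lem:formulas}
The projector $\epsilon=f^*f_*$ lies in $\mathrm{id}+i_*\Bc i^*$. Regard $\Mbf(Y)$ and $\Mbf(Z)$ as objects of $\Cc$ by means of the projectors $\epsilon$ and $\xi^r\partial$. Then there are isomorphisms in $\Cc$
\[
\Mbf(E)\cong\bigoplus_{a=0}^r\Mbf(Z)\{a\},\qquad
\Mbf(X)\cong\Mbf(Y)\oplus\bigoplus_{a=1}^r\Mbf(Z)\{a\}.
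\]
The same holds for $\epsilon'=f'^*f'_*$, $Y'$, and $Z'$.
\end{lem}
\begin{proof}
These are the projective bundle and blowup formulas. We must check that the maps and their inverses belong to $\Cc$. For $y\in A$, the maps $y\pi^*$ and $\pi_*y$ are represented by $y\partial$ and $\xi^r\partial y$, so they belong to $\Cc$. The first isomorphism is given by the maps $\xi^a\pi^*$, and its inverse by the maps $\pi_*\eta_a$.

The second isomorphism is given by $f^*$ and the maps $\sigma_a=i_*\xi^a\pi^*$, for $0\leq a<r$. Put $\rho_b=\pi_*\xi^bi^*$, for $0\leq b<r$. Then
\[
f_*\sigma_a=0,\qquad\rho_bf^*=0,\qquad\rho_b\sigma_a=-\pi_*(\xi^{a+b+1}).
\]
The last matrix has entries $0$ for $a+b<r-1$ and $-1$ for $a+b=r-1$. It therefore has an inverse $(c_{ab})$ over $\CH^*(Z)$. It follows that the inverse isomorphism has components $f_*$ and $\sum_bc_{ab}\rho_b$, and that
\[
\mathrm{id}-\epsilon=\sum_{a,b}\sigma_ac_{ab}\rho_b\in i_*\Bc i^*.\qedhere
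\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) We may assume that the given set of primes is nonempty. For each $\ell$ in it, consider the functor
\[
\Phi_\ell=\Hom_{\Cc/\mathcal J}(\Mbf(X),-)\otimes\overline\Fb_\ell.
\]
It has finite-dimensional values, and it vanishes on all but finitely many twists of any object. Let $\Psi$ be a subquotient of $\Phi_\ell$. For $N\in\Cc$, define the Laurent polynomial $P_N=\sum_a\dim\Psi(N\{-a\})\,t^a$. By Lemma~\ref{lem:formulas},
\[
(1+\dots+t^r)P_{\Mbf(Z)}=P_{\Mbf(E)}=(1+\dots+t^r)P_{\Mbf(Z')}.
\]
Hence $P_{\Mbf(Z)}=P_{\Mbf(Z')}$, and the blowup formula gives $P_{\Mbf(Y)}=P_{\Mbf(Y')}$. Comparing constant terms verifies the hypothesis of Lemma~\ref{lem:key}.

Let $I$ consist of the morphisms that factor in $\Cc$ through sums of twists of $\Mbf(E)$. The graph $\Gamma=f'_*f^*$ is represented by $\epsilon'\epsilon$. It is invertible modulo $I$, because $\epsilon$ and $\epsilon'$ are both congruent to the identity. Lemma~\ref{lem:key} gives
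\[
\gamma\in\Gamma+f'_*i_*\Bc\,i^*f^*
\]
such that every $\Phi_\ell(\gamma)$ is bijective. The correction term is supported on $Z\times Z'$.

Put $\bar R=\End_{\Cc/\mathcal J}(\Mbf(X))$, a ring that is finitely generated as an abelian group. The map $\gamma\colon\epsilon\bar R\to\epsilon'\bar R$ of projective right modules is bijective modulo each of our primes. By Nakayama's lemma, it becomes surjective over $\Lambda$. It then splits, and its kernel vanishes by Nakayama's lemma again. Thus $\gamma$ is invertible modulo $\mathcal J$ with coefficients in $\Lambda$. Since $\mathcal J$ is nilpotent, $\gamma$ is an isomorphism $\Mbf(Y)_\Lambda\cong\Mbf(Y')_\Lambda$.

(2) Let $d>1$ annihilate the torsion of $\bar R$. By the proof of (1), there is a $\gamma_0\in\epsilon'\bar R\epsilon$ that is invertible at all primes dividing $d$. Choose additive generators $x_1,\dots,x_s$ of $\epsilon'\bar R\epsilon$, and put
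\[
\gamma(z)=\gamma_0+d\sum z_ix_i.
\]
Let $P(z)\in\Zb[z_1,\dots,z_s]$ be the determinant of $\gamma(z)\colon\epsilon\bar R\to\epsilon'\bar R$ modulo torsion, in fixed bases. If $\ell\mid d$, then $P(0)$ is nonzero modulo $\ell$. If $\ell\nmid d$, then $\gamma(z)$ takes every value modulo $\ell$, so $P$ is nonzero modulo $\ell$ by the proof of (1). Hence the coefficients of $P$ are coprime.

By Skolem's theorem \cite{Sk}, a polynomial with coprime integer coefficients takes a unit value at some point $c\in\Oc_L^s$, for some number field $L$. The map $\gamma(c)$ is then bijective modulo every maximal ideal of $\Oc_L$. Indeed, at those dividing $d$ it agrees with $\gamma_0$, and at the others there is no torsion and the determinant is a unit. As in (1), we conclude that $\epsilon\bar R\otimes\Oc_L\cong\epsilon'\bar R\otimes\Oc_L$. Forgetting the $\Oc_L$-action gives $(\epsilon\bar R)^{\oplus m}\cong(\epsilon'\bar R)^{\oplus m}$, with $m=[L:\mathbb Q]$. This isomorphism lifts across the nilpotent ideal $\mathcal J$.
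\end{proof}

\begin{cor}
Varieties connected by a chain of simple $K$-equivalences over any field have isomorphic Chow groups and higher Chow groups after tensoring with $\Zb_{(\ell)}$. This holds for every prime $\ell$, including the characteristic.\qed
\end{cor}

\begin{thebibliography}{Wang}

\bibitem[ASS]{ASS} T.~Annala, M.~Satriano, E.~Sundbo, \emph{Grothendieck ring of varieties and at-the-characteristic numerical invariants}, arXiv:2610.02690.

\bibitem[At]{At} M.~F.~Atiyah, \emph{On the Krull--Schmidt theorem with application to sheaves}, Bull. Soc. Math. France 84 (1956).

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton, 2022.

\bibitem[Bl]{Bl} S.~Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. 3 (1994).

\bibitem[Bon]{Bon} M.~V.~Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).

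\bibitem[CH]{CH} A.~Corti, M.~Hanamura, \emph{Motivic decomposition and intersection Chow groups, I}, Duke Math. J. 103 (2000).

\bibitem[CNS]{CNS} A.~Chambert-Loir, J.~Nicaise, J.~Sebag, \emph{Motivic integration}, Progr. Math. 325, Birkh\"auser, 2018.

\bibitem[CR]{CR} A.~Chatzistamatiou, K.~R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory 5 (2011).

\bibitem[EM]{EM} L.~Ein, M.~Musta\c{t}\u{a}, \emph{Jet schemes and singularities}, Proc. Sympos. Pure Math. 80, Part 2 (2009).

\bibitem[Gr]{Gros} M.~Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France 21 (1985).

\bibitem[GS]{GS} H.~Gillet, C.~Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. 478 (1996).

\bibitem[Jin]{Jin} F.~Jin, \emph{Borel--Moore motivic homology and weight structure on mixed motives}, Math. Z. 283 (2016).

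\bibitem[KK]{KK} B.~Kostant, S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986).

\bibitem[McL]{McL} M.~McLean, \emph{Birational Calabi--Yau manifolds have the same small quantum products}, Ann. of Math. 191 (2020).

\bibitem[PS]{PS} A.~Perry, S.~Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[Row]{Row} L.~H.~Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[RZ]{RZ} M.~Rampazzo, N.~Zhang, \emph{A classification of simple $K$-equivalences by roof type}, arXiv:2612.40882.

\bibitem[Se]{Serre} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958.

\bibitem[Sk]{Sk} Th.~Skolem, \emph{L\"osung gewisser Gleichungen in ganzen algebraischen Zahlen, insbesondere in Einheiten}, Skr. Norske Vid.-Akad. Oslo I, no.~10 (1934).

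\bibitem[SS]{SS} M.~Satriano, E.~Sundbo, \emph{$K$-equivalence and integral cohomology}, arXiv:2601.22085.

\bibitem[Tang]{Tang} L.~Tang, \emph{Syntomic cycle classes and prismatic Poincar\'e duality}, Compos. Math. 160 (2024).

\bibitem[Voe]{Voe} V.~Voevodsky, \emph{Motivic cohomology groups are isomorphic to higher Chow groups in any characteristic}, Int. Math. Res. Not. (2002), no.~7.

\bibitem[Wang]{Wang} C.-L.~Wang, \emph{$K$-equivalence in birational geometry}, arXiv:math/0204160.

\end{thebibliography}

\end{document}
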